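\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\X}{\mathbf X}
\newcommand{\dd}{\mathbf d}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\tK}{\widetilde K}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{assumption}[1]{\par\medskip\noindent\textbf{Assumption #1.}\ \itshape}{\par\medskip}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp regularity for rough reflected BSDEs]{Reflected backward stochastic differential equations with rough drivers: the sharp regularity condition}
\author{Claude}
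\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how smooth the vector field of a reflected BSDE with a rough driver has to be. Let the driver have finite $p$-variation, $p>1$, and let $H(x,y)$ be of class $\Lip^\beta$ in the forward variable $x$ and $\Lip^\gamma$ in $y$. The equation is well posed for all such $H$ if and only if $\gamma\ge\max\{p,3-2/p\}$ and $\beta(1-1/\gamma)\ge2(1-1/p)$. In this range, endpoints included, we prove existence and uniqueness of an intrinsically defined solution, comparison, and quantitative stability. Outside it, smooth approximations of the driver need not produce a limit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background and motivation}

Let $p>1$ and let $\X$ be a weakly geometric $p$-rough path. The subject of this paper is the reflected backward stochastic differential equation (RBSDE)
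\begin{equation}\label{e:main}
\left\{\begin{aligned}
&Y_t=\xi+\int_t^Tf(r,Y_r,Z_r)\,dr+\int_t^TH(S_r,Y_r)\,d\X_r-\int_t^TZ_r\,dW_r+K_T-K_t,\\
&Y_t\ge L_t,\qquad \int_0^T(Y_r-L_r)\,dK_r=0.
\end{aligned}\right.
\end{equation}
Here $Y$ is scalar, $S$ is an It\^o process, $\xi$ and $L$ are bounded, and $f$ may grow quadratically in $z$. We ask how smooth $H$ must be.

For $H=0$, such equations go back to El Karoui et al.\ \cite{EK}, and the quadratic case is due to Kobylanski et al.\ \cite{KLQT}. Diehl and Friz \cite{DF} introduced rough drivers for BSDEs without reflection; see \cite{DZ,BS} for Young drivers and \cite{LT} for systems. Two works are closest to this one.

(a) Li, Zhang and Zhang \cite{LZZ} solve \eqref{e:main} for $p\ge2$ when $H\in\Lip^\gamma(\R^{d+1})$ with $\gamma>p+2$. As in \cite{DF}, the solution is defined as the limit of solutions with smooth drivers. The two extra derivatives are used by the Doss--Sussmann transformation.

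(b) Friz, Song, Zhang and Zhang \cite{FSZZ} avoid this transformation and obtain an intrinsic theory under $\gamma>p$. They treat $2<p<3$, Lipschitz $f$, $H=H(y)$, and no reflection. They also consider non-geometric drivers and systems, which we do not.

For deterministic rough differential equations the threshold for uniqueness is $\gamma\ge p$; see Davie \cite{Da} and \cite[Chapter 10]{FV}.

\medskip
We find the threshold for \eqref{e:main}. Suppose that $H$ is $\Lip^\beta$ in $x$ and $\Lip^\gamma$ in $y$, with no condition on mixed derivatives. The equation is well posed for all such $H$ \emph{if and only if}
\begin{equation}\label{e:cond}
\gamma\ge p,\qquad \gamma\ge3-\frac2p,\qquad \beta\Big(1-\frac1\gamma\Big)\ge2\Big(1-\frac1p\Big).
\end{equation}
Sufficiency is Theorem \ref{thm:main} and necessity is Theorem \ref{thm:sharp}. There are three notable consequences. First, for every $p\ge2$ the exponent $\gamma>p+2$ of \cite{LZZ} can be lowered to $\gamma=p$, and no further. Second, $\Lip^2$ regularity in $x$ suffices however rough the driver is. Third, for $1<p<2$ the threshold is $3-2/p>p$, so the BSDE needs strictly more regularity than the deterministic equation. All of this also holds without reflection.

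The main idea is that the change of variables need not be the flow of $H$. It is enough that it turns the rough term into a drift of finite variation. We build such a map by averaging the flows of mollified vector fields over shorter and shorter times. It is smoother than the true flow, it is close to the identity on all of $[0,T]$, and the drift it leaves is log-Lipschitz. Uniqueness then follows from the usual BMO linearization of quadratic BSDEs (see \cite{HIM}) and an Osgood argument. A logarithmic loss of this kind also appears at Davie's endpoint \cite{Da}.

When $\gamma=3-2/p$, which includes $p=\gamma=2$, the coefficient of $|Z|^2$ is only log-Lipschitz too, and this argument breaks down. We repair it with a multiscale corrector, in the spirit of the perturbed test functions of homogenization \cite{Ev}.

\subsection{Structure of the paper}
Section \ref{sec:pre} fixes notation and constructs the transformation. Well-posedness is proved in Section \ref{sec:bsde}, and the counterexamples are in Section \ref{sec:sharp}. Appendix \ref{app:A} lists the stochastic results that we quote. Appendix \ref{app:B} constructs the corrector.

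\section{Preliminaries}\label{sec:pre}
\subsection{Notations and basic definitions}

Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\mathcal F_t)_{t\le T}$, and put $\E_t=\E[\,\cdot\,|\mathcal F_t]$. Increments are written $M_{s,t}=M_t-M_s$. We use the following spaces.
\begin{itemize}
\item $\mathrm H^\infty$: bounded continuous adapted processes, with the essential supremum norm $\|\cdot\|_\infty$.
\item $\mathrm H^2$: progressive row vectors $Z$ with $\E\int_0^T|Z|^2dr<\infty$. We put $\|Z\|_{\rm BMO}^2=\sup_\tau\|\E_\tau\int_\tau^T|Z|^2dr\|_\infty$, where $\tau$ runs over stopping times.
\item $\mathrm I^1$: continuous increasing adapted $K$ with $K_0=0$ and $\E K_T<\infty$.
\item $\Lip^{j+a}$, for an integer $j\ge0$ and $a\in(0,1]$: bounded functions with $j$ bounded derivatives, the last being $a$-H\"older.
\item $\Lip^{\beta,\gamma}$: functions on $\R^d\times\R$ with $\sup_y\|H(\cdot,y)\|_{\Lip^\beta}+\sup_x\|H(x,\cdot)\|_{\Lip^\gamma}<\infty$.
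\end{itemize}

For functions of $u=(x,y)\in\R^d\times\R$, $D$ is the gradient in $u$ and $\|\cdot\|$ is the supremum norm, taken also over time when time is not displayed. We write $\|\cdot\|_j$ for the largest supremum norm of the partial derivatives in $u$ of order at most $j$. Composition and inversion act on $y$ only, so $G\circ\phi(x,y)=G(x,\phi(x,y))$. For matrices, $A:B=\mathrm{Tr}(AB^\top)$. For a $d\times d$ matrix $\sigma$ and a row vector $z$, put
\[
A(\sigma,z)=\begin{pmatrix}\sigma\sigma^\top&\sigma z^\top\\ z\sigma^\top&|z|^2\end{pmatrix}.
\]

Let $N=[p]$. A \emph{rough path} is a continuous path $\X$ in the free nilpotent group $G^N(\R^l)$, of finite $p$-variation for the Carnot--Carath\'eodory norm $\|\cdot\|_{cc}$. Its increments are $\X_{s,t}=\X_s^{-1}\otimes\X_t$. We use the uniform distance $\dd(\X,\X')=\sup_{s\le t}|\X_{s,t}-\X'_{s,t}|$, computed in the tensor algebra. Let $\mathcal K$ be the set of paths on $[0,\infty)$ with $\|\X_{s,t}\|_{cc}\le(t-s)^{1/p}$. On $\mathcal K$ we use the distance $\dd_1$, in which the supremum is restricted to $t-s\le1$.

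\subsection{Properties of rough flows}
The following assumption is in force everywhere except in Section \ref{sec:sharp}.

\begin{assumption}{$(H_{p,\beta,\gamma})$}
The components of $H=(H_1,\dots,H_l)$ belong to $\Lip^{\beta,\gamma}$, and \eqref{e:cond} holds.
\end{assumption}

The step-$N$ Euler map of vector fields $V_1,\dots,V_l$ is
\[
\mathcal E_{s,t}=\mathrm{id}+\sum_{j=1}^N\sum_{i_1,\dots,i_j}(V_{i_1}\cdots V_{i_j}\mathrm{id})\,\X_{s,t}^{i_1\dots i_j}.
\]

\begin{lemma}\label{lem:FV}
Let $V$ be smooth and bounded with all its derivatives. Let $\X,\X'$ have $p$-variation at most $1$ on $[s,t]$, and let $\phi,\phi'$ be the corresponding flows of $V$ from $s$ to $t$.
\begin{itemize}
\item[(a)] For each $j\ge1$, $\|D^j\phi\|\le C$.
\item[(b)] For each sufficiently small $\alpha>0$, $\|\phi-\phi'\|\le C\dd(\X,\X')^\alpha$.
\item[(c)] $\|\phi-\mathcal E_{s,t}\|\le C\|\X\|_{p\text{-}\mathrm{var};[s,t]}^{N+1}$.
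\end{itemize}
In (a) and (b), $C$ depends on $V$ through bounds on finitely many derivatives. In (c), it depends on $V$ through $\|V\|_{\Lip^N}$ only.
\end{lemma}

These are \cite[Proposition 11.11, Theorem 10.26 and Corollary 10.15]{FV}. For (b), use the local Lipschitz estimate in $p'$-variation with $p<p'<N+1$, and interpolate; this gives $\alpha=1-p/p'$. From now on, $\mathcal E_{s,t}(x,y)$ is the Euler map of $V_i=-H_i(x,\cdot)\partial_y$.

For $k\ge0$, define the scales
\[
\ell_k=2^{-k},\qquad \delta_k=\ell_k^{(\gamma-1)/(p-1)},\qquad \tau_k=\delta_k^p=\ell_k^{2+2\nu},\qquad\text{where }\ \nu=\frac{p(\gamma-1)}{2(p-1)}-1 .
\]
Then $\delta_k\ell_k^\gamma=\tau_k\ell_k$. The three conditions in \eqref{e:cond} say, in order, that
\[
\delta_k\le\ell_k\ \ (\text{equivalently }\gamma\le2+2\nu),\qquad \nu\ge0,\qquad \tau_k^{\beta/2}\le\ell_k^\gamma .
\]
Fix a real Schwartz function $\chi$ on $\R$ whose Fourier transform has compact support and equals $1$ near $0$. Let $\chi_k$ be the product kernel on $\R^{d+1}$ made from $\chi$, at scale $\sqrt{\tau_k}$ in each coordinate of $x$ and at scale $\ell_k$ in $y$. Put $H^k=\chi_k*H$ and $H^{-1}=0$. The moments of $\chi$ of positive order vanish, so Taylor's formula, used in one variable at a time, gives $\|H^k-H\|\le C\ell_k^\gamma$. For $\X\in\mathcal K$, let $\phi^k_{s,t}(x,y)$ be the flow of $dy=-H^k(x,y)\,d\X$ with $x$ frozen.

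\begin{lemma}\label{lem:flows}
Let $\X,\X'\in\mathcal K$ and $0\le t-s\le\tau_k$. For $i,j\ge0$ and $w=(1+\nu)i+j$,
\begin{equation}\label{e:diff}
\|\partial_x^i\partial_y^j(\phi^k_{s,t}-\phi^{k-1}_{s,t})\|\le C_{ij}(t-s)^{1/p}\ell_k^{\gamma-w}\le C_{ij}\tau_k\ell_k^{1-w}.
\end{equation}
Moreover, $\phi=\phi^k_{s,t}$ satisfies
\begin{equation}\label{e:phi}
\|\phi-y\|_2\le C\ell_k^{1/2},\quad \|D\partial_y^2\phi\|\le C(\ell_k^{1/2}+\ell_k^\nu),\quad \|D^2\partial_y\phi\|\le C,\quad \|D^3\phi\|\le C\ell_k^{-\nu},
\end{equation}
and $\|D^4\phi\|\le C2^k$ if $\nu=0$. Finally, for some $\alpha\in(0,1)$,
\begin{equation}\label{e:phiX}
\|\phi^k_{s,t}[\X]-\phi^k_{s,t}[\X']\|\le C\ell_k^{1/2}\dd_1(\X,\X')^\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Let $G_0$ and $G_1$ be $H^{k-1}$ and $\ell_k^{-\gamma}(H^k-H^{k-1})$, evaluated at $(\sqrt{\tau_k}x,\ell_ky)$. They are bounded uniformly in $k$, and their spectra lie in a fixed compact set. Hence all their derivatives are bounded uniformly in $k$. Consider the vector fields
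\[
-\sin\omega_1\,(G_0+\sin\omega_2\,G_1)\,\partial_y
\]
in the variables $(x,y,\omega_1,\omega_2)$, driven by $\X|_{[s,t]}$ dilated by $(t-s)^{-1/p}$. By Lemma \ref{lem:FV}(a), the $y$-component $\hat\phi(\omega_1,\omega_2)$ of the flow has bounded derivatives of all orders. Since $\hat\phi(0,\omega_2)=y$, the difference $\hat\phi(\omega_1,\omega_2)-\hat\phi(\omega_1,0)$ and its derivatives in $(x,y)$ are $O(\omega_1\omega_2)$. Choose the angles in $[0,\pi/2]$ with $\sin\omega_1=(t-s)^{1/p}/\ell_k\le1$ and $\sin\omega_2=\ell_k^\gamma$. Undoing the scaling gives \eqref{e:diff}.

Now sum \eqref{e:diff} over the levels $0,\dots,k$. A derivative of $\phi-y$ of weight $w$ is then bounded by $C\delta_k\sum_{m\le k}\ell_m^{\gamma-w}$. This is at most $C(k+1)\ell_k$ if $w\le2+2\nu$, and at most $C\ell_k^{3+2\nu-w}$ if $w>2+2\nu$. This proves \eqref{e:phi} and the bound on $D^4\phi$.

For \eqref{e:phiX}, rescale space in the same way and dilate both drivers by $\ell_k^{-1}$. Lemma \ref{lem:FV}(b) gives the bound $C\ell_k(\ell_k^{-N}\dd_1)^\alpha$, and we take $\alpha\le1/(2N)$.
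\end{proof}

\subsection{An approximate Doss--Sussmann transformation}
For $\|G-y\|_2\le1/2$, put
\[
B[G]=-\frac{D^2(G^{-1})}{\partial_y(G^{-1})},\qquad \psi[G]=(\log\partial_yG)\circ G^{-1}.
\]
Differentiating $G^{-1}\circ G=y$ twice gives
\begin{equation}\label{e:B}
D^2G:A(\sigma,z)=(B[G]\circ G):A(\sigma,\ \partial_yG\,z+\partial_xG\,\sigma).
\end{equation}
Each of $B[G]$, $\psi[G]$, $D\psi[G]$ is a smooth function of $(DG,D^2G)$, composed with $G^{-1}$. Hence
\begin{equation}\label{e:Bstab}
\|B[G]-B[G']\|+\|\psi[G]-\psi[G']\|_1\le C\|G-G'\|_2+C\|D^2\partial_yG\|\,\|G-G'\|.
\end{equation}
Fix $C_S>0$, which will bound the coefficients of $S$. Put $\lambda_n=n$ if $\nu>0$ and $\lambda_n=n\log n$ if $\nu=0$. Constants $C$ do not depend on the parameter $\eta$ below, while constants $C_\eta$ may. Neither depends on $k$, $n$ or $\X\in\mathcal K$.

\begin{proposition}\label{prop:Phi}
There is $\theta\in(0,1)$ with the following property. For each $\eta\in(0,1/4]$ there are $n_0$ and functions $\Phi_t(u),\rho_t(u)$, depending on $\X\in\mathcal K$, such that, with $B_t=B[\Phi_t]$:
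\begin{itemize}
\item[(i)] $\|\Phi-y\|_2\le\eta$ and $\|\rho\|\le C_\eta$. The functions $\Phi-y$, $D\Phi$, $D^2\Phi$, $B$, $\rho$ are $\theta$-H\"older in $(\X,t,u)$ with constant $C_\eta$.
\item[(ii)] $\|\Phi_t\circ\mathcal E_{s,t}-\Phi_s-(t-s)\rho_s\|\le C_\eta(t-s)^{1+\theta}$ for $0\le t-s\le1$.
\item[(iii)] $|\rho_t(x,y)-\rho_t(x,y')|\le C_\eta(n|y-y'|+2^{-n})$ for $n\ge n_0$.
\item[(iv)] For $n\ge n_0$ there are a function $B^n$, with $B^n$ and $\partial_yB^n$ bounded and continuous, and a function $\Gamma\in C_b^{1,2}([0,\infty)\times\R^{d+1})$, such that
\[
\|B^n-B\|\le C_\eta2^{-\theta n},\qquad \|\Gamma\|_1\le C_\eta,\qquad \|\partial_y\Gamma\|\le C\eta,
\]
and, for all $|\sigma|\le C_S$ and all $z$,
\begin{equation}\label{e:Gamma}
\partial_t\Gamma+\tfrac12(D^2\Gamma-\partial_yB^n):A(\sigma,z)\le C\eta|z|^2+C_\eta\lambda_n .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
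\textbf{Step 1. Construction.} Fix a large $k_0$. Put $\Phi^{k_0}_t=y$ and, for $k>k_0$,
\[
\Phi^k_t=\frac1{\tau_k}\int_t^{t+\tau_k}\Phi^{k-1}_r\circ\phi^k_{t,r}\,dr,\qquad
\rho^k_t=\frac1{\tau_k}\big(\Phi^{k-1}_{t+\tau_k}\circ\phi^k_{t,t+\tau_k}-\Phi^{k-1}_t\big).
\]
By the flow property, $\Phi^k_t\circ\phi^k_{s,t}=\tau_k^{-1}\int_t^{t+\tau_k}\Phi_r^{k-1}\circ\phi^k_{s,r}\,dr$. Differentiating in $t$, we obtain for all $s\le t$
\begin{equation}\label{e:transport}
\Phi^k_t\circ\phi^k_{s,t}-\Phi^k_s=\int_s^t\rho^k_r\circ\phi^k_{s,r}\,dr .
\end{equation}
If $\|G-y\|_2\le1$ and $\phi$ satisfies \eqref{e:phi}, the chain rule gives
\begin{align*}
\|G\circ\phi-y\|_2&\le\|G-y\|_2+C\ell_k^{1/2},\\
\|\mathcal D(G\circ\phi)\|&\le(1+C\ell_k^{1/2})\|\mathcal DG\|+C\|\mathcal D\phi\|+C\ell_k^{1/2}
\quad\text{for }\mathcal D=D\partial_y^2,\ D^2\partial_y,\ D^3 .
\end{align*}
Since $\sum_k\ell_k^{1/2}<\infty$, we can choose $k_0=k_0(\eta)$ so that, for all $k>k_0$,
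\begin{equation}\label{e:Phik}
\|\Phi^k-y\|_2\le\eta,\quad \|D^2\partial_y\Phi^k\|\le Ck,\quad \|D^3\Phi^k\|\le Ck\ell_k^{-\nu},
\end{equation}
and also $\|D\partial_y^2\Phi^k\|\le\eta$ if $\nu>0$.

\textbf{Step 2. The drift.} Let $k\ge k_0+2$ and $t\le r\le t+\tau_k$. By \eqref{e:transport} at level $k-1$,
\begin{equation}\label{e:rec}
\Phi^{k-1}_r\circ\phi^k_{t,r}-\Phi^{k-1}_t=\tau_ke^k_{t,r}+\int_t^r\rho^{k-1}_v\circ\phi^{k-1}_{t,v}\,dv,
\end{equation}
where, omitting the indices $t,r$ of the flows,
\[
e^k_{t,r}=\frac{\Phi^{k-1}_r\circ\phi^k-\Phi^{k-1}_r\circ\phi^{k-1}}{\tau_k}
=\frac{\phi^k-\phi^{k-1}}{\tau_k}\int_0^1\partial_y\Phi^{k-1}_r\circ\big(a\phi^k+(1-a)\phi^{k-1}\big)\,da .
\]
By \eqref{e:diff}, $\|e^k\|\le C\ell_k$ and $\|\partial_ye^k\|\le C$. The left side of \eqref{e:rec} equals $\tau_k\rho^k_t$ at $r=t+\tau_k$, and its average over $r$ is $\Phi^k_t-\Phi^{k-1}_t$. By induction,
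\[
\|\rho^k\|\le C_\eta,\qquad \|\partial_y\rho^k\|\le C_\eta k,\qquad \|\Phi^k-\Phi^{k-1}\|\le C_\eta\tau_k .
\]
Run the recursion for $\rho^k$ from level $n$ and drop the terms $e^j$ with $j>n$. This shows that, for $k\ge n>k_0$, $\rho^k$ is within $C2^{-n}$ of a function that is $C_\eta n$-Lipschitz in $y$. So (iii) holds for $\rho^k$.

Interpolation with \eqref{e:Phik} gives $\|\Phi^k-\Phi^{k-1}\|_2\le C_\eta\tau_k^{1/3}(k\ell_k^{-\nu})^{2/3}=C_\eta(k\ell_k)^{2/3}$. Thus $\Phi^k$ has a limit $\Phi$, and
\begin{equation}\label{e:rate}
\|\Phi-\Phi^k\|\le C_\eta\tau_k,\qquad \|\Phi-\Phi^k\|_2\le C_\eta\ell_k^{1/2}.
\end{equation}
Together with the bound on $D^3\Phi^k$, this shows that $\Phi_t-y$ is bounded in $\Lip^{2+\theta}$ for small $\theta$.

\textbf{Step 3. H\"older continuity.} Let $\vartheta_r$ be the time shift on $\mathcal K$. It does not increase $\dd_1$, and Chen's relation gives $\dd_1(\vartheta_r\X,\X)\le Cr^{1/p}$. Since $\Phi^k_t[\X]=\Phi^k_0[\vartheta_t\X]$, and likewise for $\rho^k$, it suffices to work at $t=0$.

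Give $\mathcal K\times\R^{d+1}$ the distance $\dd_1^\alpha+|u-u'|$. By \eqref{e:phi} and \eqref{e:phiX}, the maps
\[
(\X,u)\mapsto(\vartheta_r\X,\,x,\,\phi^j_{0,r}(u)),\qquad r\le\tau_k,\quad j\in\{k-1,k\},
\]
are $(1+C\ell_k^{1/2})$-Lipschitz, and they move each point by at most $C\ell_k^{\alpha/2}$. Hence the $\Phi^k_0$ are uniformly Lipschitz, and $e^k_{0,\tau_k}$ is $C/\tau_k$-Lipschitz. As $\|e^k\|\le C\ell_k$, the $\theta$-H\"older constant of $e^k_{0,\tau_k}$ is at most $C\ell_k^{1-\theta}\tau_k^{-\theta}$, which is summable for small $\theta$.

By \eqref{e:rec}, the $\rho_0^k$ are therefore uniformly $\theta$-H\"older, and then $\|\rho^k-\rho^{k-1}\|\le C_\eta\ell_k^{\alpha\theta/2}$. Their uniform limit $\rho$ satisfies (i) and (iii). The H\"older dependence of $D\Phi$, $D^2\Phi$, and hence $B$, on $\X$ follows by interpolating the Lipschitz bound for $\Phi_0$ with its bound in $\Lip^{2+\theta}$. After decreasing $\theta$, (i) is proved.

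\textbf{Step 4. Proof of (ii).} Since $\gamma\ge N$, the functions $H^k(x,\cdot)$ are uniformly bounded in $\Lip^N$, and their Euler maps $\mathcal E^k_{s,t}$ converge to $\mathcal E_{s,t}$. Lemma \ref{lem:FV}(c) gives $\|\phi^k_{s,t}-\mathcal E^k_{s,t}\|\le C(t-s)^{(N+1)/p}$ for all $k$ and $t-s\le1$. In particular, $\|\phi^k_{s,t}-y\|\le C(t-s)^{1/p}$. Insert these bounds in \eqref{e:transport}, use the uniform H\"older continuity of $\rho^k$, and let $k\to\infty$. Since $N+1>p$, this gives (ii), again with a smaller $\theta$.

\textbf{Step 5. Proof of (iv).} If $\nu>0$, take $\Gamma=0$ and $B^n=B[\Phi^n]$. The bound on $B^n-B$ follows from \eqref{e:Bstab} and \eqref{e:rate}. By \eqref{e:B}, the derivative $\partial_x^2\Phi^n$ enters only the $xx$ block of $B^n$. By Step 1, this block of $\partial_yB^n$ is bounded by $Cn$, and the other entries are bounded by $C\eta$. This proves \eqref{e:Gamma}. The case $\nu=0$ is proved in Appendix \ref{app:B}.
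\end{proof}

\section{Rough reflected BSDEs}\label{sec:bsde}

The remaining assumptions follow from those of \cite{LZZ}. Any dependence of $f$ on $S$ is absorbed into its dependence on $\omega$.

\begin{assumption}{$(H_f)$}
The generator $f$ is progressively measurable and continuous in $(y,z)$, and:
\begin{itemize}
\item[(A1)] $|f(t,y,z)|\le c(|y|)+C_0|z|^2$, where $c>0$ is continuous and increasing, and $\int_0^\infty dy/c(y)=\infty$;
\item[(A2)] for each $M$, $|f(t,y,z)-f(t,y,z')|\le C_M(1+|z|+|z'|)|z-z'|$ when $|y|\le M$;
\item[(A3)] for each $M,\eta>0$, $f(t,y,z)-f(t,y',z)\le(C_{\eta,M}+\eta|z|^2)(y-y')$ when $-M\le y'\le y\le M$.
\end{itemize}
\end{assumption}

\begin{assumption}{$(H_{b,\sigma})$}
$dS_t=b_t\,dt+\sigma_t\,dW_t$, where $b,\sigma$ are progressive and bounded by $C_S$.
\end{assumption}

\begin{assumption}{$(H_{L,\xi})$}
$\xi\in L^\infty(\mathcal F_T)$, $L\in\mathrm H^\infty$ and $L_T\le\xi$.
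\end{assumption}

In this section, constants may also depend on $T$, on the constants in these assumptions, and on upper bounds for $\|\xi\|_\infty$, $\|L^+\|_\infty$ and the $p$-variation of the drivers.

\subsection{Solutions and a priori estimates}
Call a family of random variables $(R_{s,t})_{s\le t}$ \emph{negligible} if
\[
\sum_{[s,t]\in\pi}\alpha_sR_{s,t}\longrightarrow0\quad\text{in probability as }|\pi|\to0,
\]
uniformly over deterministic partitions $\pi$ of $[0,T]$ and $\mathcal F_s$-measurable $\alpha_s$ with $|\alpha_s|\le1$. In that case $\sum_\pi R_{s,t}^2\to0$ in probability. Indeed, the Paley--Zygmund inequality for independent signs gives
\[
\textstyle\mathbb P(\sum R_{s,t}^2>2\varepsilon^2)\le12\max_{\pm}\mathbb P(|\sum\pm R_{s,t}|>\varepsilon).
\]
The next definition follows the local expansions of Davie \cite{Da} and of Friz, Hocquet and L\^e \cite{FHL}.

\begin{definition}\label{def:sol}
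A triple $(Y,Z,K)\in\mathrm H^\infty\times\mathrm H^2\times\mathrm I^1$ solves \eqref{e:main} if $Y_T=\xi$, $Y\ge L$, $\int_0^T(Y-L)\,dK=0$, and
\begin{equation}\label{e:R}
R_{s,t}=Y_t-\mathcal E_{s,t}(S_s,Y_s)-M_{s,t}
\end{equation}
is negligible, where $M=-\int_0^\cdot f(r,Y_r,Z_r)\,dr+\int_0^\cdot Z_r\,dW_r-K$.
\end{definition}

Taking indicators for $\alpha$, we see that a solution satisfies \eqref{e:main} literally. The rough integral is the limit in probability of the compensated Riemann sums $\sum(Y_s-\mathcal E_{s,t}(S_s,Y_s))$. For $N=2$ these are the sums used in \cite{FSZZ}. If $\X$ is the lift of a Lipschitz path, each summand is $\int_s^tH\,dX+o(t-s)$ pathwise, so Definition \ref{def:sol} is the classical definition.

A \emph{clock} for $\X$ is a continuous function $\mu$ with $\mu_0=0$ and $\mu_{s,t}\ge\max\{t-s,\|\X_{s,t}\|_{cc}^p\}$. An example is $\mu_t=t+\|\X\|^p_{p\text{-}\mathrm{var};[0,t]}$, and the sum of the clocks of two paths is a clock for both. The path $\X\circ\mu^{-1}$, extended as a constant, lies in $\mathcal K$. From now on, $\Phi_t,\rho_t,B_t,B^n_t$ denote the functions of Proposition \ref{prop:Phi} for this path at time $\mu_t$.

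\begin{lemma}\label{lem:ito}
Fix any clock and any $\eta$. Let $Y$ be continuous and adapted, let $M$ be a continuous semimartingale, and put $U=(S,M)$. Then \eqref{e:R} is negligible if and only if
\begin{equation}\label{e:ito}
d\Phi_t(S_t,Y_t)=\rho\,d\mu+D\Phi\,dU+\tfrac12D^2\Phi:d[U],
\end{equation}
with coefficients evaluated at $(t,S_t,Y_t)$.
\end{lemma}

\begin{proof}
Let $I$ be the integral of the right side of \eqref{e:ito}, and let $J_t=\Phi_t(S_t,Y_t)-I_t$. Put $P=(S_s,\mathcal E_{s,t}(S_s,Y_s))$, which is $\mathcal F_s$-measurable. By Proposition \ref{prop:Phi}(i) and (ii),
\begin{align*}
Q_{s,t}&:=\Phi_t(P+U_{s,t})-\Phi_s(S_s,Y_s)-I_{s,t}\\
&=\rho_s(S_s,Y_s)\mu_{s,t}+D\Phi_t(P)U_{s,t}+\tfrac12D^2\Phi_t(P):U_{s,t}^{\otimes2}-I_{s,t}+O(\mu_{s,t}^{1+\theta}+|U_{s,t}|^{2+\theta}).
\end{align*}
Expand $U_{s,t}^{\otimes2}$ by It\^o's formula. Apart from the last term, $Q_{s,t}$ becomes a sum of integrals over $[s,t]$ against $d\mu$, $dU$ and $d[U]$. Their integrands are adapted and a.s.\ tend to $0$ uniformly with the mesh. The sum of the last terms over a partition tends to $0$ in probability. So $Q$ is negligible.

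Since $(S_t,Y_t)=P+U_{s,t}+(0,R_{s,t})$, we have $J_{s,t}=Q_{s,t}+\bar aR_{s,t}$. Here $\bar a\in[1/2,2]$, and $a=\partial_y\Phi_t(P)$ satisfies $|\bar a-a|\le C(|U_{s,t}|+|R_{s,t}|)$.

We have $\sum R_{s,t}^2\to0$ if $R$ is negligible. The same holds if $J$ is constant, because then $|R|\le2|Q|$. In both cases Cauchy--Schwarz gives $\sum|\bar a-a||R_{s,t}|\to0$, so $J_{s,t}-aR_{s,t}$ is negligible. Now $a\in[1/2,2]$ is $\mathcal F_s$-measurable, and a continuous process with negligible increments is constant. Both implications follow.
\end{proof}

Put $\tY_t=\Phi_t(S_t,Y_t)$ and $\tZ=\partial_y\Phi\,Z+\partial_x\Phi\,\sigma$. By \eqref{e:B}, for the process $M$ of Definition \ref{def:sol}, equation \eqref{e:ito} reads
\begin{equation}\label{e:tilde}
d\tY=\rho\,d\mu+\Big\{\partial_x\Phi\,b-\partial_y\Phi\,f(t,Y,Z)+\tfrac12B_t(S,\tY):A(\sigma,\tZ)\Big\}dt+\tZ\,dW-\partial_y\Phi\,dK .
\end{equation}
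A solution satisfies \eqref{e:tilde} for \emph{every} clock and every $\eta$. So we may prove bounds with one $\eta$ and then use them with a smaller one.

\begin{lemma}\label{lem:apriori}
Every solution satisfies $\|Y\|_\infty\le C$ and $\E_\tau[\int_\tau^T|Z|^2dr+K_{\tau,T}]\le C$ for all stopping times $\tau$.
\end{lemma}

\begin{proof}
Take $\eta=1/4$ and let $m(t)=\|\sup_{r\ge t}|Y_r|\|_\infty$. The braces in \eqref{e:tilde} are bounded by $2c(m(t))+C(1+|\tZ|^2)$. Put $a_t=2\int_0^tc(m(r))\,dr+C\mu_t$. For large $C$ and $\lambda$, the bounded process $\exp(\lambda(a-\tY))$ is a submartingale. So is $\exp(\lambda(a+\tY))$ between any time $t$ and the first time after $t$ at which $Y=L$, capped at $T$. Therefore
\[
|\tY_t|\le\|\xi\|_\infty\vee\|L^+\|_\infty+1+a_{t,T},\qquad\text{and so}\qquad m(t)\le C+2\int_t^Tc(m(r))\,dr .
\]
Bihari's inequality and (A1) give $m(0)\le C$. For the second bound, apply It\^o's formula to $e^{-\lambda\tY}$ with $\lambda$ large. Its finite variation part dominates $C^{-1}(|\tZ|^2dt+dK)-C\,d\mu$, and $|Z|\le C(1+|\tZ|)$.
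\end{proof}

\subsection{Well-posedness of rough RBSDEs}
For $\varepsilon\in(0,1)$ and suitable constants $C,\kappa>0$, write
\[
\mathfrak m(\varepsilon)=C\varepsilon^\kappa\ \text{ if }\gamma>3-2/p,\qquad \mathfrak m(\varepsilon)=C\exp(-|\log\varepsilon|^\kappa)\ \text{ if }\gamma=3-2/p .
\]

\begin{proposition}\label{prop:comp}
Let $(Y,Z,K)$ and $(Y',Z',K')$ be solutions with data $(\xi,f,L,\X)$ and $(\xi',f',L',\X')$, and with the same $H$ and $S$. Suppose that $f\le f'$, $\xi\le\xi'+\varepsilon$, $L\le L'+\varepsilon$ and $\dd(\X,\X')\le\varepsilon$. Then $Y\le Y'+\mathfrak m(\varepsilon)$.
\end{proposition}

\begin{proof}
Transform both solutions with a common clock and a common $\eta$, to be fixed in Step 2. Put
\[
\Delta=\tY-\tY',\qquad \zeta=\tZ-\tZ',\qquad \Theta=1+|Z|+|Z'|,\qquad V=\int_0^\cdot\Theta^2dt+K+K' .
\]
Let $n\ge n_0$ satisfy $\varepsilon\le2^{-n}$, and put $r_n=2^{-\theta n/2}$. After enlarging $n_0(\eta)$, Proposition \ref{prop:Phi} shows that each of
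\[
\varepsilon,\quad \|\Phi-\Phi'\|_2,\quad \|\rho-\rho'\|,\quad \|B-B'\|,\quad \|B-B^n\|
\]
is at most $\eta r_n$. In particular, $\Delta_T\le r_n$.

\textbf{Step 1. Linearization.} Work on the set $\{\Delta>r_n\}$. There $\Delta/2\le Y-Y'\le2\Delta$. Hence $Y>L'+\varepsilon\ge L$, and $dK=0$. Moreover,
\begin{gather*}
|D\Phi(S,Y)-D\Phi'(S,Y')|\le C\eta\Delta,\qquad |Z-Z'|\le C|\zeta|+C\eta\Theta\Delta,\\
|\rho(S,Y)-\rho'(S,Y')|\le C_\eta n\Delta .
\end{gather*}
Since $Y>Y'$ and $f\le f'$, conditions (A1)--(A3) and Lemma \ref{lem:apriori} give
\[
\partial_y\Phi\,f(t,Y,Z)-\partial_y\Phi'\,f'(t,Y',Z')\le(C_\eta+C\eta\Theta^2)\Delta+C\Theta|\zeta| .
\]
Replacing $B$ and $B'$ by $B^n$ in \eqref{e:tilde} costs at most $C\eta\Theta^2\Delta$. For $a\in[0,1]$, put $\tY^a=\tY'+a\Delta$ and $\tZ^a=\tZ'+a\zeta$. Then
\[
\Big|\frac d{da}\big[B^n(S,\tY^a):A(\sigma,\tZ^a)\big]-\Delta\,\partial_yB^n(S,\tY^a):A(\sigma,\tZ^a)\Big|\le C\Theta|\zeta| .
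\]
The term in $dK'$ has the favourable sign. So, on $\{\Delta>r_n\}$,
\begin{equation}\label{e:lin}
d\Delta\ge-\Delta\,d\Lambda-C\Theta|\zeta|\,dt+\zeta\,dW=-\Delta\,d\Lambda+\zeta\,dW^{\Q},
\end{equation}
where
\[
d\Lambda=C_\eta n\,d\mu+C\eta\Theta^2dt-\frac12\int_0^1\partial_yB^n_t(S,\tY^a):A(\sigma,\tZ^a)\,da\,dt .
\]
Here $W^\Q$ is a Brownian motion under the Girsanov measure $\Q$ with kernel $C\Theta\zeta/|\zeta|$, taken to be $0$ where $\zeta=0$.

\textbf{Step 2. Exponential moments.} By Lemma \ref{lem:apriori}, the BMO norm of this kernel is bounded independently of $\eta$ and $n$. Lemma \ref{lem:BMO} then gives $\kappa_0>0$, independent of $\eta$ and $n$, such that $\E_s^\Q e^{\kappa_0V_{s,T}}\le2$.

Apply It\^o's formula to $\int_0^1\Gamma(\mu_t,S_t,\tY^a_t)\,da$. We have $dt=j_t\,d\mu$ with $0\le j_t\le1$, so we may use \eqref{e:Gamma} at $(\sqrt{j_t}\,\sigma_t,\sqrt{j_t}\,\tZ^a_t)$. The first-order terms are controlled by $|\partial_x\Gamma|\le C_\eta$ and $|\partial_y\Gamma|\le C\eta$. We obtain, for $s\le v$,
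\[
\Lambda_{s,v}\le C_\eta+C_\eta\lambda_n\mu_{s,v}+C\eta V_{s,v}+\int_s^v\varsigma\,dW^\Q,\qquad |\varsigma|\le C_\eta+C\eta\Theta .
\]
The drift caused by the change of measure has been absorbed using $\Theta|\varsigma|\le C_\eta+C\eta\Theta^2$. The process $\exp(4\int\varsigma\,dW^\Q-8\int|\varsigma|^2dt)$ is a supermartingale. By Cauchy--Schwarz, every stopping time $v\in[s,t]$ therefore satisfies
\begin{equation}\label{e:exp}
\E^\Q_se^{2\Lambda_{s,v}}\le C_\eta e^{C_\eta\lambda_n\mu_{s,t}}\big(\E_s^\Q e^{C\eta V_{s,T}}\big)^{1/2}.
\end{equation}
Now fix $\eta$ so that $C\eta\le\kappa_0$. Stop $\Delta e^{\Lambda_{s,\cdot}}$ at the first time after $s$ at which $\Delta\le r_n$, or at $t$ if that is earlier. By \eqref{e:lin} and \eqref{e:exp}, the stopped process is a $\Q$-submartingale. With $m(t)=\|\Delta_t^+\|_\infty$, this yields
\begin{equation}\label{e:step}
m(s)\le Ce^{C\lambda_n\mu_{s,t}}\max\{m(t),r_n\}.
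\end{equation}

\textbf{Step 3. Iteration.} By \eqref{e:step}, there is $\kappa_1>0$ such that, for all large $n$ with $\varepsilon\le2^{-n}$,
\[
m(t)\le r_n\ \text{ and }\ \mu_{s,t}\le\kappa_1n/\lambda_n\quad\Longrightarrow\quad m(s)\le r_{n/2}.
\]
By Lemma \ref{lem:apriori} we may assume that $\varepsilon$ is small. Let $j$ be maximal with $\varepsilon\le2^{-2^j}$. Go backward from $T$, using $n=2^j,2^{j-1},\dots$ in turn.

If $\lambda_n=n$, a bounded number of steps covers $[0,T]$, so $\sup_tm(t)\le C\varepsilon^\kappa$. If $\lambda_n=n\log n$, the step with $n=2^i$ has $\mu$-length at least $\kappa_1/i$. Since the harmonic sums grow logarithmically, $[0,T]$ is covered while $i\ge\kappa_2j$, for a constant $\kappa_2>0$. Then $\sup_tm(t)\le C\exp(-|\log\varepsilon|^\kappa)$. Finally, $Y-Y'\le2\Delta^++C\varepsilon^\theta$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $p>1$, and assume $(H_{p,\beta,\gamma})$, $(H_f)$, $(H_{b,\sigma})$ and $(H_{L,\xi})$.
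\begin{itemize}
\item[(i)] For every rough path $\X$, equation \eqref{e:main} has a unique solution.
\item[(ii)] If $\xi\le\xi'$, $f\le f'$, $L\le L'$ and $\X=\X'$, then $Y\le Y'$.
\item[(iii)] If $f=f'$ and $\|\xi-\xi'\|_\infty+\|L-L'\|_\infty+\dd(\X,\X')\le\varepsilon<1$, then
\[
\|Y-Y'\|_\infty+\|Z-Z'\|_{\rm BMO}\le\mathfrak m(\varepsilon).
\]
\item[(iv)] Let $\dd(\X^m,\X)\to0$ with bounded $p$-variations, the other data being fixed. Then $Y^m\to Y$ in $\mathrm H^\infty$, $Z^m\to Z$ in BMO, and $\sup_t|K^m_t-K_t|\to0$ in $L^q$ for every $q<\infty$. This applies in particular to smooth paths whose lifts converge to $\X$ in $p$-variation.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1. Comparison, stability and uniqueness.} Proposition \ref{prop:comp} gives (ii), on letting $\varepsilon\to0$. It also gives the bound on $Y-Y'$ in (iii). Keep its notation with $\eta=1/4$, so that $\|\Delta\|_\infty\le\mathfrak m(\varepsilon)$. It\^o's formula for $\Delta^2$ and Lemma \ref{lem:apriori} give
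\[
\E_\tau\int_\tau^T|\zeta|^2dt\le\|\Delta\|_\infty^2+C\|\Delta\|_\infty\E_\tau[\mu_T+V_{\tau,T}]\le C\|\Delta\|_\infty .
\]
Also $|Z-Z'|\le C|\zeta|+\mathfrak m(\varepsilon)\Theta$. This proves (iii), with new constants in $\mathfrak m$. In particular $(Y,Z)$ is unique, and then \eqref{e:tilde} determines $K$.

\textbf{Step 2. Existence.} Let $\mu_t=t+3^p\|\X\|^p_{p\text{-}\mathrm{var};[0,t]}$, so that $\X\circ\mu^{-1}$ has $1/p$-H\"older constant at most $1/3$. Its geodesic approximations \cite[Proposition 8.12]{FV} are Lipschitz paths $\hat X^m$ whose lifts lie in $\mathcal K$ and converge to it uniformly. Let $\mu^m$ be piecewise linear interpolations of $\mu$ with mesh tending to $0$. Then $X^m=\hat X^m\circ\mu^m$ is Lipschitz. Its lift $\X^m$ has clock $\mu^m$, and $\dd(\X^m,\X)\to0$.

By Proposition \ref{prop:KLQT} there are solutions $(Y^m,Z^m,K^m)$ for the drivers $X^m$. By (iii), $(Y^m,Z^m)$ converges to some $(Y,Z)$ in $\mathrm H^\infty\times\mathrm H^2$. Write \eqref{e:tilde} for the $m$th solution, with clock $\mu^m$ and $\eta=1/4$. By Proposition \ref{prop:Phi}(i), the functions $\Phi^m,D\Phi^m,B^m,\rho^m$ converge uniformly to those of $\X$ with clock $\mu$.

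The $dt$ integrands converge in $L^1(dt\otimes d\mathbb P)$, by (A1) and Vitali's theorem. The $d\mu^m$ integrals converge uniformly, because $\mu^m\to\mu$ uniformly and the integrands converge uniformly to a continuous process. The stochastic integrals converge as well. Hence $\tK^m=\int\partial_y\Phi^m\,dK^m$ converges uniformly in probability to a continuous increasing process $\tK$, which is integrable by Fatou's lemma. The identity $\int_0^T(Y^m-L)\,d\tK^m=0$ passes to the limit. Put $K=\int(\partial_y\Phi)^{-1}d\tK$. Then \eqref{e:tilde} holds, and $(Y,Z,K)$ is a solution by Lemma \ref{lem:ito}.

\textbf{Step 3. Proof of (iv).} Only $K^m$ remains. Fix $\eta$, and transform $Y^m$ and $Y$ with a common clock, of length bounded in $m$. Subtract the two equations \eqref{e:tilde}. By (iii), Proposition \ref{prop:Phi}(i) and Vitali's theorem,
\[
\E\sup_t\Big|\int_0^t\partial_y\Phi^m\,dK^m-\int_0^t\partial_y\Phi\,dK\Big|\longrightarrow0 .
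\]
Both integrands are within $\eta$ of $1$, so $\limsup_m\E\sup_t|K^m_t-K_t|\le C\eta$. Let $\eta\to0$. All moments of $K^m_T$ are bounded by Lemmas \ref{lem:apriori} and \ref{lem:BMO}, so the convergence holds in every $L^q$.
\end{proof}

\begin{remark}
Under the hypotheses of \cite{LZZ}, part (iv) identifies our solution with the one constructed there. That paper states almost sure convergence of $K^m$; here we claim this only along a subsequence.

The bound in Lemma \ref{lem:apriori} involves $L$ only through $L^+$. So a sufficiently negative constant obstacle is never touched, and Theorem \ref{thm:main} contains the case without reflection.
\end{remark}

\section{Sharpness of the regularity condition}\label{sec:sharp}

Each inequality in \eqref{e:cond} has its own counterexample. The first is deterministic and follows the idea of Davie's non-uniqueness examples \cite{Da}. In the other two, the driver oscillates in phase with the martingale part of $Y$, or with $S$.

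\begin{theorem}\label{thm:sharp}
Let $p>1$ and $\beta,\gamma>0$ violate \eqref{e:cond}. Take $d=1$, $l=3$, $f=0$ and $L=-N-1$. Then there are $H\in\Lip^{\beta,\gamma}$, Lipschitz in $y$, data $S,\xi$ satisfying $(H_{b,\sigma})$ and $(H_{L,\xi})$, and smooth paths $X^n,\bar X^n$ with the following property. The lifts of both sequences converge in $p$-variation to the same rough path, while the corresponding solutions satisfy
\[
Y^n_0=0\quad\text{for all }n,\qquad \inf_n\bar Y^n_0>0 .
\]
If $\gamma<\max\{p,3-2/p\}$, one can also take $H\in\Lip^\gamma(\R^2)$.
\end{theorem}

\begin{proof}
\textbf{Step 1. The common scheme.} We take $H_3=1$ and keep $\ell_k=2^{-k}$. For a large $k_0$, choose consecutive blocks $I_k=[t_k,t_{k+1}]\subset[0,T)$, $k\ge k_0$, with $t_{k_0}=0$. On $I_k$, the path $X$ runs through $O(n_k)$ loops in its first two coordinates. Each loop has length $O(h_k)$ and trivial step-$N$ signature. The loops are polygonal, and we parametrize them smoothly by stopping at the corners.

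The increments of the lift $\X$ on $I_k$ have norm $O(h_k)$, and its length there is $O(n_kh_k)$. So its $p$-variation on $I_k$ is $O(h_kn_k^{1/p})$. In each case we shall have
\begin{equation}\label{e:sum}
\sum_kh_kn_k^{1/p}<\infty .
\end{equation}
Let $X^n$ follow $X$ until $t_{n+1}$ and then stay constant. Let $\bar X^n$ do the same, except that its third coordinate increases by $\ell_n$ on $[t_{n+1},T]$. By \eqref{e:sum}, both lifts converge in $p$-variation to $\X$, extended as a constant after the blocks.

We solve the equations without reflection. They have Lipschitz generators, so classical comparison applies. We have $\bar Y^n_{t_{n+1}}=Y^n_{t_{n+1}}+\ell_n$. In each case $\bar Y^n\ge Y^n\ge-N$, so these are also the reflected solutions. We show that a lower bound for the gap doubles across each block, backward in time.

\textbf{Step 2. The case $\gamma<p$.} The spaces are nested, so we may assume $\gamma>1$. Take $\xi=0$, $S=0$, $H_2=0$, and $H_1\in\Lip^\gamma(\R)$ with $H_1(y)=(y^+)^\gamma$ for $y\le1$. Write $\ell=\ell_k\le1/4$. In this step we let the loops use coordinates $1$ and $3$ instead.

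Let $w_1$ be the segment along which $X^1$ increases by $\ell$, and $v$ the segment along which $X^3$ increases by $4\ell$. Define the words $w_{j+1}=w_j\,v^{-1}w_j^{-1}v$, whose letters act on $y$ from left to right as time runs backward. The word $w_{N+1}$, read in either direction, is an $N$-fold iterated commutator. So its step-$N$ signature is trivial. This is our loop, with $h_k=\ell$ and $n_k=\lceil\ell^{-\gamma}\rceil$. Then \eqref{e:sum} holds because $\gamma<p$.

By induction, each $w_j$ fixes every $y\le0$, and $w_j(y)=w_1(y)$ whenever $w_1(y)\le4\ell$. The first fact gives $Y_0^n=0$. For $y\in[\ell,2\ell]$ we have $y+\ell^{1+\gamma}\le w_1(y)\le3\ell$. By monotonicity, $n_k$ loops map $[\ell_k,\infty)$ into $[\ell_{k-1},\infty)$. Hence $\bar Y^n_0\ge\ell_{k_0-1}$.

\textbf{Step 3. The case $p\le\gamma<3-2/p$.} Take $S_t=t$ and $|I_k|$ proportional to $k^{-2}$. Let $\varphi_k$ be smooth, supported in $I_k$ and equal to $1$ on its middle third, with $\|\varphi_k^{(j)}\|\le C_jk^{2j}$. Put $H_2=0$ and
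\[
H_1(x,y)=\sum_k\varphi_k(x)\,\ell_k^\gamma\sin(\pi y/\ell_k).
\]
This function is in $\Lip^\gamma(\R^2)$, and all its $x$-derivatives are bounded.

Divide the middle third of $I_k$ into $n_k=\ell_k^{-2}$ rounds, indexed by $j=0,\dots,n_k-1$. In the first half of round $j$, $X^1$ moves by $(-1)^jh_k$, where $h_k=2\ell_k^{3-\gamma}$. At all other times $X$ rests. Then \eqref{e:sum} holds because $\gamma<3-2/p$.

Define a random walk that starts at $0$ and is absorbed at $\pm1$. In each round it steps by $\pm\ell_k$, according to the sign of the increment of $W$ over the second half of the round. Let $\xi$ be its limit and put $M_t=\E_t\xi$. Whenever $X$ moves, $M$ is constant and lies in $\ell_k\mathbb Z$, where $H_1$ vanishes. So $Y^n=M$ and $Y_0^n=0$. Before absorption, $M\in\ell_k(j+2\mathbb Z)$ during the first half of round $j$.

Write $\ell=\ell_k\le1/4$. Suppose that $\bar Y^n-M\ge a\cos(\pi M/2)$ at the end of a round, where $a\in[0,\ell/2]$ is a constant. Taking conditional expectations, the same holds at the middle of the round with $a\cos(\pi\ell/2)\ge a(1-2\ell^2)$ in place of $a$.

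Over the first half, $M$ is already known at the start of the round, so we may compare with an ODE. Before absorption, the lower bound $g$ for the gap evolves, for a time $h_k$, by
\[
\dot g=\ell^\gamma\sin(\pi g/\ell),\qquad\text{and}\quad \dot g\ge2\ell^{\gamma-1}g\quad\text{while }0\le g\le\ell/2 .
\]
After absorption it stays $0$. Since $(1+4\ell^2)(1-2\ell^2)\ge1+\ell^2$, the bound holds at the start of the round with $\min\{(1+\ell^2)a,\ell/2\}$ in place of $a$. Thus $n_k$ rounds take $a=\ell_k/4$ to $\ell_{k-1}/4$. Hence $\bar Y^n_0\ge\ell_{k_0-1}/4$.

\textbf{Step 4. The case $\gamma>1$ and $\beta(1-1/\gamma)<2(1-1/p)$.} Put $s_k=\ell_k^{\gamma/\beta}$. Let $\varphi$ be smooth, supported in $(3/5,12/5)$ and equal to $1$ on $[3/4,9/4]$. Take $\xi=0$ and
\[
H_i(x,y)=\sum_{k\equiv i\ (\mathrm{mod}\ 2)}\ell_k^\gamma\cos(x/s_k)\,\varphi(y/\ell_k),\qquad i=1,2 .
\]
The terms of each sum have disjoint supports in $y$, so $H_i\in\Lip^{\beta,\gamma}$. Since $H_i(x,0)=0$, we have $Y^n=0$. Put $h_k=s_k^{2/p}$ and $n_k=\lceil\ell_k^{1-\gamma}/h_k\rceil$. Then
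\[
n_kh_k^p=n_ks_k^2\le2s_k^{2(1-1/p)-\beta(1-1/\gamma)}
\]
decays geometrically, which gives \eqref{e:sum}.

Choose $C_*$ so that Brownian motion, from any starting point, hits $2\pi\mathbb Z$ by time $C_*$ with probability at least $3/4$. The block $I_k$ consists of $n_k$ cycles, each with four phases of length $C_*s_k^2$. For large $k_0$ the blocks fit into $[0,T)$. With $i\equiv k\pmod2$, the phases are as follows.
\begin{enumerate}
\item $X$ rests, and $dS=dW$ until $\cos(S/s_k)=1$.
\item $X^i$ increases by $h_k$.
\item $X$ rests, and $dS=dW$ until $\cos(S/s_k)=-1$.
\item $X^i$ decreases by $h_k$.
\end{enumerate}
At all other times $S$ rests, so $b=0$ and $\sigma\in\{0,1\}$.

Consider a cycle $[s,t]$ with a constant terminal value $y\in[\ell_k,2\ell_k]$. The solution on the cycle is $y+\ell_k^\gamma\,\E_r\int_r^t\cos(S/s_k)\,dX^i$, because this process stays within $2\ell_k^\gamma h_k\le\ell_k/4$ of $y$. Given $\mathcal F_s$, the cosine has mean at least $1/2$ in phase 2 and at most $-1/2$ in phase 4. So the value at time $s$ is at least $y+\ell_k^\gamma h_k$. By comparison, $n_k$ cycles turn the bound $\bar Y^n\ge\ell_k$ into $\bar Y^n\ge\ell_{k-1}$. Hence $\bar Y^n_0\ge\ell_{k_0-1}$.
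\end{proof}

\begin{remark}
Step 4 uses a random and degenerate $\sigma$, which the assumptions of \cite{LZZ} allow. We do not claim that the condition on $\beta$ is necessary when $S$ is, for instance, a Brownian motion.
\end{remark}

\appendix
\section{Results on RBSDEs and BMO martingales}\label{app:A}

\begin{proposition}[\cite{KLQT}]\label{prop:KLQT}
Assume $(H_{L,\xi})$. If the generator is progressively measurable, continuous in $(y,z)$, and satisfies (A1), then the classical RBSDE has a solution in $\mathrm H^\infty\times\mathrm H^2\times\mathrm I^1$.
\end{proposition}

For Lipschitz $X$, this applies to the generator $f(t,y,z)+H(S_t,y)\dot X_t$.

\begin{lemma}\label{lem:BMO}
Let $V$ be continuous, adapted and increasing, with $\E_\tau V_{\tau,T}\le C_1$ for all stopping times $\tau$. Then $\E_\tau V_{\tau,T}^j\le j!\,C_1^j$ for all $j\ge1$. If $\Q$ is a Girsanov measure whose kernel has BMO norm at most $C_2$, then $\E^\Q_\tau e^{\kappa_0V_{\tau,T}}\le2$ for some $\kappa_0=\kappa_0(C_1,C_2)>0$.
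\end{lemma}

\begin{proof}
The first claim is the classical energy inequality. By \cite[Theorem 3.1]{Ka}, the density of $\Q$ satisfies a conditional reverse H\"older inequality, with exponent and constant depending only on $C_2$. Hence $\E^\Q_\tau V_{\tau,T}\le C(C_1,C_2)$. Now apply the energy inequality under $\Q$ and sum the exponential series.
\end{proof}

\section{The corrector in the critical case}\label{app:B}

Here $\nu=0$. Thus $p\le2$, $\gamma=3-2/p$, $\tau_k=4^{-k}$, and $\chi_k$ has scale $2^{-k}$ in every variable. Put $\Pi_0h=\chi_0*h$, and $\Pi_kh=(\chi_k-\chi_{k-1})*h$ for $k\ge1$. We use the standard Littlewood--Paley bounds
\[
\|D^j\Pi_kh\|\le C2^{jk}\|\Pi_kh\|,\qquad \|\Pi_kh\|\le C2^{-jk}\|h\|_j,\qquad \|\Pi_kh\|\le C2^{-k}\|\Pi_kDh\|\quad(k\ge1).
\]

\begin{lemma}\label{lem:corr}
Let $\psi_t(u)$ satisfy, for all $k\ge0$ and $s,t\ge0$,
\begin{equation}\label{e:Z}
\|\Pi_k\psi_t\|\le C_*4^{-k},\qquad \|\Pi_k(\psi_t-\psi_s)\|\le C_*2^{-k}|t-s|^{1/2}.
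\end{equation}
Let $\eta\in(0,1)$. For all large $n$ there is $\Gamma\in C^{1,2}_b$ such that $F=\Gamma+\chi_n*\psi$ satisfies $\|F\|_1\le C$, $\|\partial_yF\|\le\eta$, and
\[
\partial_t\Gamma+\tfrac12D^2F:A(\sigma,z)\le2\eta|z|^2+Cn\log n\qquad\text{for all }|\sigma|\le C_S\text{ and all }z .
\]
In this lemma and its proof, $C$ and the threshold for $n$ depend only on $C_*,C_S,d$ and $\eta$.
\end{lemma}

\begin{proof}
\textbf{Step 1. One scale.} Put $\hat\psi_k(t,u)=4^k\Pi_k\psi(4^{-k}t,2^{-k}u)$. Each spatial derivative of $\hat\psi_k$ is bounded and $1/2$-H\"older in time, uniformly in $k$. Let $h=h_k$ be $\hat\psi_k$ mollified forward in time at scale $n^{-4}$. It has the same properties, and
\[
\|h_k-\hat\psi_k\|_2\le Cn^{-2},\qquad \|\partial_t^iD^jh_k\|\le C_{ij}n^{4i}.
\]
Let $P_s=\exp(\frac s2\partial_y^2)$ be the heat semigroup in $y$. For a parameter $a\ge1$, define
\begin{align*}
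G^a(t)&=-\int_0^\infty e^{-s}P_{as}\,\partial_th(t+s)\,ds\\
&=\int_0^\infty e^{-s}\Big(\frac a2\partial_y^2-1\Big)P_{as}\big[h(t+s)-h(t)\big]\,ds .
\end{align*}
The two forms agree by integration by parts, and
\begin{equation}\label{e:cell}
\partial_t(G^a-h)=G^a-\tfrac a2\partial_y^2G^a .
\end{equation}
We have $\|\partial_y^jP_s\varphi\|\le C(1+s)^{-j/2}\|\varphi\|_j$. So the second form gives
\[
\|\partial_x^i\partial_y^jG^a\|\le C\int_0^\infty e^{-s}s^{1/2}\Big(\frac a{1+as}+1\Big)(1+as)^{-j/2}\,ds .
\]
This is at most $C$ for $j=0$, at most $Ca^{-1/2}\log(1+a)$ for $j=1$, and at most $Ca^{-1/2}$ for $j=2$. The first form gives $\|\partial_y^2G^a\|\le Cn^4a^{-3/4}$. It also shows that each derivative of $G^a$ in $(a,t,u)$ is bounded by a constant times a fixed power of $n$.

By \eqref{e:cell} and $2|z|a^{-1/2}\le1+|z|^2/a$, there is $C_0'$ such that
\begin{equation}\label{e:one}
\partial_t(G^a-h)+\tfrac12D^2G^a:A(\sigma,z)\le g^a\,(|z|^2-a)+2C_0'\log(1+a),
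\end{equation}
where $g^a=\frac12\partial_y^2G^a+C_0'a^{-1}\log(1+a)$. For some $C_1\ge1$,
\begin{equation}\label{e:g}
|g^a|\le C_1\min\{a^{-1/2},\ n^4a^{-3/4}\}.
\end{equation}

\textbf{Step 2. Choice of the parameters.} Let $J=\lceil c_1\log_2n\rceil$, with an absolute constant $c_1$ to be fixed in Step 3. Split $\{0,\dots,n\}$ into its $J$ residue classes modulo $J$. Consider one class $k_1<\dots<k_m$, so that $m\le n/J+1$. Put $\Lambda_i=4C_1^2(m+1-i)$. Define functions of $(t,u)$ recursively by
\[
q_0=\frac\eta J,\qquad a_i=1+\frac{\Lambda_i}{q_{i-1}^2},\qquad g_i=g_{k_i}^{a_i}(4^{k_i}t,2^{k_i}u),\qquad q_i=q_{i-1}-g_i .
\]
One may think of $q_i$ as the part of the coefficient of $|z|^2$ that is still unspent.

By \eqref{e:g}, $|g_i|\le C_1q_{i-1}\Lambda_i^{-1/2}\le q_{i-1}/2$, so $q_i>0$. Also $|g_i|\le C_1n^4q_{i-1}^{3/2}$, which gives $q_i^{-1/2}\le q_{i-1}^{-1/2}+Cn^4$. Hence, for large $n$, we have $q_i\ge n^{-11}$ and $\log(1+a_i)\le C\log n$.

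For $|g|\le q/2$ we have $(q-g)^{-1}\le q^{-1}+gq^{-2}+2g^2q^{-3}$. Therefore
\[
\frac{\Lambda_i}{q_i}\le\frac{\Lambda_i+2C_1^2}{q_{i-1}}+(a_i-1)g_i\le\frac{\Lambda_{i-1}}{q_{i-1}}+a_ig_i+C_1 .
\]
Summing over $i$, and using $\sum_ig_i=q_0-q_m\le q_0$, we get
\[
\sum_{i=1}^mg_i(|z|^2-a_i)\le q_0|z|^2+\frac{\Lambda_0}{q_0}+C_1m .
\]
Now sum over the $J$ classes. The right sides of \eqref{e:one} for $k=0,\dots,n$, each taken at $(4^kt,2^ku)$ with its own parameter, add up to at most
\begin{equation}\label{e:total}
\eta|z|^2+CJ^2(n/J+2)+Cn\log n\le\eta|z|^2+Cn\log n .
\end{equation}

\textbf{Step 3. The parameters vary slowly.} For $k=k_i$, let $G_k$ be $G_k^{a_i}$ with the variable parameter $a_i$ inserted. We regard it as a function of the scale-$k$ variables $(4^kt,2^ku)$.

In these variables, both $G_k$ and $q_i$ have the form $\mathcal R(\cdot,\cdot,q_{i-1})$. By Step 1, the first and second derivatives of these maps $\mathcal R$ on $\{q\ge n^{-11}\}$ are bounded by $n^{c_2}$ for large $n$. Here $c_2$ is an absolute constant that does not depend on $c_1$. Take $c_1=2c_2+4$.

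We claim that the first and second derivatives of $q_i$, in the scale-$k_i$ variables, are bounded by $2n^{c_2}$. Suppose this holds for $q_{i-1}$, noting that $q_0$ is constant. In the scale-$k_i$ variables, the derivatives of $q_{i-1}$ are then at most $2n^{c_2}2^{-J}\le n^{-c_2-3}$. So the first and second derivatives of $\mathcal R(\cdot,\cdot,q_{i-1})$ differ by at most $Cn^{-3}$ from those computed with $q_{i-1}$ frozen. This proves the claim. It also shows that $G_k$ satisfies \eqref{e:one} up to an error $Cn^{-3}(1+|z|^2)$. Define
\[
\Gamma=\sum_{k=0}^n4^{-k}(G_k-h_k)(4^kt,2^ku),\quad\text{so that}\quad F=\sum_{k=0}^n4^{-k}(G_k+\hat\psi_k-h_k)(4^kt,2^ku).
\]
The errors from freezing and from mollifying add up to at most $Cn^{-1}(1+|z|^2)$. With \eqref{e:total}, this gives the required inequality for large $n$.

The bound $\|F\|_1\le C$ follows from $\|G_k\|_1\le C$. Finally, each $k<J$ is first in its class, so its parameter is at least $J^2$. Hence $\|\partial_yF\|\le C(J^{-1/2}+2^{-J}+n^{-2})\le\eta$ for large $n$.
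\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Phi}(iv) for $\nu=0$]
We verify \eqref{e:Z} for $\psi_t=\psi[\Phi_t]$, with $C_*=C_\eta$, and then apply the lemma.

\textbf{Step 1. Higher derivatives.} By Lemma \ref{lem:flows}, \eqref{e:Phik} and the chain rule,
\[
\|D^4\Phi^k\|\le(1+C\ell_k^{1/2})\|D^4\Phi^{k-1}\|+C2^k,\qquad \|e^k\|_2\le C2^k .
\]
By \eqref{e:rec}, $\|\rho^k\|_2\le(1+C\ell_k^{1/2})\|\rho^{k-1}\|_2+C2^k$ and $\|\Phi^k-\Phi^{k-1}\|_2\le C\tau_k(2^k+\|\rho^{k-1}\|_2)$. Therefore
\begin{equation}\label{e:high}
\|D^4\Phi^k\|+\|\rho^k\|_2\le C_\eta2^k,\qquad \|\Phi-\Phi^k\|_2\le C_\eta2^{-k}.
\end{equation}
Write $D\psi=\mathcal S(D\Phi,D^2\Phi)\circ\Phi^{-1}$ with $\mathcal S$ smooth. The function $\mathcal S(D\Phi^k,D^2\Phi^k)\circ\Phi^{-1}$ is within $C_\eta2^{-k}$ of $D\psi$, and its norm $\|\cdot\|_2$ is at most $C_\eta2^k$. So $\|\Pi_kD\psi\|\le C_\eta2^{-k}$ for $k>k_0$. As $\psi$ is bounded, the first bound in \eqref{e:Z} follows.

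\textbf{Step 2. Time increments.} Let $h=t-s>0$. We estimate $\Pi_j(\psi_t-\psi_s)$. By Step 1, we may assume that $h\le4^{-j}$ and that $h$ is small in terms of $\eta$. Choose $k\ge j$ with $4^{-k-1}<h\le4^{-k}$, and put $G=\Phi^k_t\circ\phi^k_{s,t}$. By the chain rule,
\[
\psi[G]=\psi[\Phi^k_t]+(\log\partial_y\phi^k_{s,t})\circ G^{-1}.
\]
Consider the pairs $(\Phi^k_s,G)$, $(\Phi^k_s,\Phi_s)$ and $(\Phi^k_t,\Phi_t)$. By \eqref{e:transport}, \eqref{e:rate} and \eqref{e:high}, the members of each pair differ by at most $C_\eta4^{-k}$ in $\|\cdot\|$ and by at most $C_\eta2^{-k}$ in $\|\cdot\|_2$. So \eqref{e:Bstab} gives
\[
\big\|\psi_t-\psi_s+(\log\partial_y\phi^k_{s,t})\circ G^{-1}\big\|_1\le C_\eta h^{1/2}.
\]
Next, sum \eqref{e:diff} using $\gamma=3-2/p$, and note that $(4^jh)^{1/p}\le2^jh^{1/2}$. This gives
\[
\|\partial_y\phi^k_{s,t}-\partial_y\phi^j_{s,t}\|\le C2^{-j}h^{1/2},\qquad \|\partial_y\phi^j_{s,t}-1\|_2\le C2^jh^{1/2}\le C,
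\]
and both derivatives are within $Ch^{1/p}\le1/2$ of $1$. Hence $(\log\partial_y\phi^k_{s,t})\circ G^{-1}$ is within $C2^{-j}h^{1/2}$ of a function whose norm $\|\cdot\|_2$ is at most $C2^jh^{1/2}$. Applying $\Pi_j$ gives the second bound in \eqref{e:Z}.

\textbf{Step 3. Conclusion.} Put $\Psi=\Phi^{-1}$, so that $\psi=-\log\partial_y\Psi$. For smooth $\Psi$, a direct computation gives
\[
\partial_yB-D^2\psi=\frac{\partial_y^2\Psi\,D^2\Psi-(D\partial_y\Psi)^{\otimes2}}{(\partial_y\Psi)^2}.
\]
By approximation, this holds in the sense of distributions for $\Psi\in C^2$. The right side is bounded by $C\eta^2$. Put $B^n=\chi_n*B$. Then $\|B^n-B\|\le C_\eta2^{-\theta n}$ by (i), and $\|\partial_yB^n-D^2(\chi_n*\psi)\|\le C\eta^2$.

Apply Lemma \ref{lem:corr} to $-\psi$. The resulting function $\Gamma=F+\chi_n*\psi$ satisfies \eqref{e:Gamma}. Since $\|\psi\|_1\le C\eta$, it also satisfies $\|\Gamma\|_1\le C_\eta$ and $\|\partial_y\Gamma\|\le C\eta$.
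\end{proof}

\end{document}
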